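\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,physics,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Exact Quench Dynamics from Generic Initial States in the ``Rule 54'' Quantum Cellular Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the quench dynamics of the quantum cellular automaton Rule 54 without imposing a solvability condition on the initial state. For every two-site shift invariant matrix product state, we express the evolution of any local observable through the powers of a finite matrix. For all product states with this symmetry, apart from five that never become entangled, we prove exponential relaxation and determine the stationary state. The latter generically retains coherence between right and left movers, so that no ensemble commuting with their numbers describes it. For the same states we prove the quasiparticle formula for the von Neumann entropy of an interval, at every ratio of time to length and without analytic continuation. Unless a sublattice is completely filled, we also obtain the full scaling form of all R\'enyi entropies. It is piecewise linear for index larger than one, and can have a curved crossover for index smaller than one.
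\end{abstract}

\maketitle

An integrable many-body system taken out of equilibrium is expected to relax locally to a generalised Gibbs ensemble (GGE)~\cite{essler}, while its entanglement is spread by stable quasiparticles~\cite{CC,AC}. In the presence of interactions, the quantitative theory of this process rests largely on special initial states, which produce quasiparticles in pairs~\cite{PPV}. Much less is known for other initial states. In particular, how entanglement spreads from them is an open problem~\cite{SA}.

A natural place to address these questions is the cellular automaton ``Rule 54''~\cite{bobenko,review}, an interacting gas of right- and left-moving solitons. Klobas, Bertini, and Piroli~\cite{KBP} solved its quantum dynamics for a family of product states relaxing to infinite temperature, by finding the fixed points of the transfer matrix in space. Klobas and Bertini extended the solution to all two-site invariant product states with one sublattice in $\ket0$~\cite{KB1,KB2}. Recently Yang, Wang, and Wang found the fixed points for one sublattice in $\ket1$~\cite{YWW}. In all these pure states half of the qubits are classical, so they have measure zero even among product states. Moreover, the exact entropies of Refs.~\cite{KBP,KB2} describe the initial growth and the final saturation, but not the times in between. Broader predictions come from space-time duality~\cite{PRX,TCKB} and, for charge fluctuations in the whole ballistic window, from a hydrodynamic path integral~\cite{HB}. Both rely on assumptions that microscopic solutions are needed to test.

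In this Letter we remove the restriction on the initial state. First, we solve the dynamics of local observables for \emph{every} two-site shift invariant matrix product state (MPS). Second, for product states we prove exponential relaxation and find the stationary state, which is generically not a conventional GGE. Third, we determine the entanglement entropies of an interval in the entire ballistic regime. To our knowledge, the intermediate times are new even for the states of Refs.~\cite{KBP,KB2}.

Our approach does not use the transfer matrix in space. We encode each configuration in a two-leg ladder whose legs slide freely in opposite directions. The idea that solitons move freely once their scattering shifts are accounted for is familiar from the Bethe ansatz for Rule 54~\cite{FGV}, from its operator dynamics~\cite{gopal,KMPV}, and from its hydrodynamic relation to $T\bar T$ deformations~\cite{MPY}. What we add is a change of variables that frees the dynamics and also maps an MPS to an MPS.

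Rule 54 acts on a chain of qubits $s_x\in\{0,1\}$. One period $\mathbb U$ applies the update
\be
s_x\mapsto s_x+s_{x-1}+s_{x+1}+s_{x-1}s_{x+1} \pmod 2
\label{eq:rule}
\ee
first to all even sites and then to all odd ones. We work on the infinite chain. The initial MPS has matrices $e_s$ on even sites and $o_s$ on odd sites, with bond dimension at most $\mathcal D$. We use the canonical gauge $\sum_s e_se_s^\dag=\1$, $\sum_s o_so_s^\dag=\1$~\cite{FNW}. For two spin words $w,w'$ on the same interval starting at $x$, we then have
\be
\big\langle\,\ketbra{w'}{w}\,\big\rangle_0=\tr\big[A_{w'}^\dag E_xA_w\big].
\label{eq:mps}
\ee
Here $A_w$ is the ordered product of the matrices along $w$, and $E_x=E_{x+2}$ is the left environment. For product states ($\mathcal D=1$) we set
\be
a=|e_1|^2,\quad b=|o_1|^2,\quad \bar a=1-a,\quad \bar b=1-b.
\ee
Up to the choice of sublattice, the states of Refs.~\cite{KB1,KB2} have $b=0$, and those of Ref.~\cite{KBP} also have $a=1/2$.

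\begin{table*}
\caption{The ladder encoding. The second column lists the steps $\sigma\to\sigma'$ and their weights. A factor $e_s$ ($o_s$) means that the step writes the spin $s$ on an even (odd) site. The walk of a configuration visits $\sigma$ with label $X$ if and only if $X$ has the stated parity and the spins immediately before site $X$ form the word $z$.}
\label{tab:code}
\begin{ruledtabular}
\begin{tabular}{clccc}
$\sigma$ & $\sigma'$ and $V(\sigma,\sigma')$ & $X$ & $z$ & $\pi(\sigma)$ for $\mathcal D=1$\\
\hline
00 & $00:e_0o_0,\quad 02:e_0o_1,\quad 22:e_1o_0,\quad 20:e_1o_1$ & even & 0 & $\bar b$\\
02 & $21:e_0,\quad 01:e_1$ & even & 01 & $\bar ab$\\
20 & $10:e_0,\quad 12:e_1$ & even & 11 & $ab$\\
01 & $00:o_0,\quad 20:o_1$ & odd & 11 & $ab$\\
10 & $00:o_0,\quad 02:o_1$ & odd & 10 & $\bar ab$\\
22 & $11:\1$ & even & 010 & $a\bar b^2$\\
11 & $00:\1$ & even & 010 & $a\bar b^2$\\
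21 & $10:\1$ & odd & 010 & $\bar a^2b$\\
12 & $01:\1$ & odd & 111 & $a^2b$
\end{tabular}
\end{ruledtabular}
\end{table*}

The ladder has an upper leg $(p_k)$ and a lower leg $(q_k)$. Each leg is an arbitrary path on the three-vertex graph
\be
0\to0,\qquad 0\to2\to1\to0.
\label{eq:graph}
\ee
The rungs $\sigma_k=p_kq_k$ therefore perform a \emph{walk} on nine vertices, with sixteen possible steps. Each step writes spins according to Table~\ref{tab:code}, one for every zero in its initial rung. The \emph{label} $X_k$ of a rung is the next site to be written, so that $X_{k+1}=X_k+\delta_{p_k,0}+\delta_{q_k,0}$.

We call the rungs $00$, $02$, and $20$ \emph{anchors}. From each anchor there are exactly four ways to reach the next one, and they write the four values of a unit cell $s_{2j}s_{2j+1}$. The anchor reached is $00$ if $s_{2j+1}=0$, $02$ if the cell is $01$, and $20$ if it is $11$. Hence configurations are in bijection with labelled walks, up to a shift of $k$. In these variables one period of Rule 54 reads
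\be
\begin{gathered}
p_k'=p_{k-1},\qquad q_k'=q_{k+1},\\
X_k'=X_k+\delta_{q_k,0}-\delta_{p_{k-1},0},
\end{gathered}
\label{eq:shift}
\ee
as we prove in the Supplemental Material~\cite{SM}. The numbers $N_+$ and $N_-$ of right and left movers are the numbers of symbols $2$ on the upper and lower leg. All the interaction is in the labels.

To describe the initial state, we assign to a finite walk with legs $p,q$ the weight
\be
\Phi(p,q)=V(\sigma_0,\sigma_1)V(\sigma_1,\sigma_2)\cdots V(\sigma_{m-1},\sigma_m),
\ee
and set $\Phi=0$ if a leg violates~\eqref{eq:graph}. This is just $A_w$ for the word $w$ written by the walk. We also define $\pi(\sigma)=A_z^\dag E_{X-|z|}A_z$, with $X$ and $z$ taken from Table~\ref{tab:code}.

Let us now consider the operators
\be
\cO=\Pi_c\otimes\ketbra{w'}{w}.
\label{eq:O}
\ee
Here $\Pi_c$ projects on the values of $s_{-2}s_{-1}$ that give the anchor $c$. The words $w,w'$ occupy the sites $0,\dots,\ell-1$, with $\ell$ even, and end in the same anchor. Any matrix unit becomes a sum of such operators after inserting a resolution of the identity on one unit cell at each side. Their two-site translates therefore span all local observables. Starting from $c$, the word $w$ defines a walk with legs $u,v$ and $M$ steps, while $w'$ defines one with legs $u',v'$ and $M'$ steps. Taking the adjoint if needed, we assume $\Delta=M'-M\ge0$. The two walks have the same end rungs and equally many zeros, so $\Delta$ is the change of $N_++N_-$ caused by $\cO$.

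Take a configuration at time $t\ge1$ that is not annihilated by $\cO$. Its legs read $\cdots u\xi\cdots$ and $\cdots\eta v\cdots$, where $\xi$ denotes the $2t$ symbols after $u$ and $\eta$ the $2t$ symbols before $v$. Running~\eqref{eq:shift} backwards aligns $u\xi$ with $\eta v$. The initial configuration thus contains the walk $(u\xi,\eta v)$, and the label of its first rung is minus the number of zeros in $\eta$~\cite{SM}. Conversely, every initial configuration containing this walk at this label evolves into one of the above form. The same holds for $(u'\xi,\eta v')$.

These two walks have the same first rung, first label, and last rung, and they write equally many spins. Therefore $\mathbb U^{-t}\cO\,\mathbb U^t$ is a sum over $\xi,\eta$ of operators that replace one written word by the other, and leave all remaining spins in place. The position of the word depends on $\eta$, but this is immaterial in a shift invariant state. Eq.~\eqref{eq:mps} then gives
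\be
\langle\cO\rangle_t=\sum_{\xi,\eta}\tr\big[\Phi(u'\xi,\eta v')^\dag\,\pi(\sigma_0)\,\Phi(u\xi,\eta v)\big],
\label{eq:master}
\ee
where $\sigma_0$ is the common first rung.

Let $\sigma_j=p_jq_j$, $j\geq0$, be the rungs of $(u\xi,\eta v)$. For $M'\le j\le2t$, the rungs of $(u'\xi,\eta v')$ are $\tilde\sigma_j=p_{j-\Delta}q_j$. Both are determined by $\zeta_j=(p_{j-\Delta},\dots,p_j;q_j)$. We can then define
\be
\cT_\Delta(\zeta_j,\zeta_{j+1})=V(\sigma_j,\sigma_{j+1})\otimes V(\tilde\sigma_j,\tilde\sigma_{j+1})^*,
\label{eq:T}
\ee
with zero entries for pairs that cannot be consecutive. We collect $\pi$ and the steps before rung $M'$, summed at fixed $\zeta_{M'}$, into a vector $\bra{l_\cO}$. Likewise, we collect the steps after rung $2t$ and the final trace into $\ket{r_\cO}$. Neither vector depends on $t$, and we obtain
\be
\langle\cO\rangle_t=\bra{l_\cO}\cT_\Delta^{\,2t-M'}\ket{r_\cO},\qquad 2t\ge M'.
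\label{eq:result1}
\ee

This is our first main result, and it holds for every two-site shift invariant MPS. The dimension of $\cT_\Delta$ is at most $9\cdot2^\Delta\mathcal D^2$. It depends on the observable only through the number of solitons that it creates. After a finite transient, every local expectation value is thus a finite sum of exponentials, possibly with polynomial prefactors. In particular, no such MPS produces power-law tails.

From now on we consider product states. The four computational basis states and the stationary state $\ket{+}^{\otimes\infty}$, with $\ket+\propto\ket0+\ket1$, remain unentangled forever. We call all other two-site invariant product states \emph{non-trivial}. The matrix $\cT_0$ reduces to the $9\times9$ stochastic matrix $P(\sigma,\sigma')=|V(\sigma,\sigma')|^2$. Table~\ref{tab:code} shows that $\pi/\mu$ is a stationary distribution for it, with
\be
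\mu=\sum_\sigma\pi(\sigma)=1+2\vartheta,\qquad \vartheta=ab+\bar a^2b+a\bar b^2.
\ee
Here $\vartheta$ is the number of solitons of each species per unit cell.

Our second main result is that, for every non-trivial product state, $\langle\cO\rangle_t$ converges exponentially fast to
\be
\langle\cO\rangle_\infty=
\begin{cases}
\omega_+(u,u')\,\omega_-(v,v')/\mu, & \Delta=0,\\
0, & \Delta\neq0,
\end{cases}
\label{eq:result2}
\ee
where
\be
\begin{aligned}
\omega_+(u,u')&=\sum_q\pi(u_0q_0)\,\Phi(u,q)\,\Phi(u',q)^*,\\
\omega_-(v,v')&=\sum_p\pi(p_0v_0)\,\Phi(p,v)\,\Phi(p,v')^*.
\end{aligned}
\label{eq:marginals}
\ee
For $\Delta=0$ this follows from $P^k(\sigma,\sigma')\to\pi(\sigma')/\mu$. For $\Delta\ne0$, Eq.~\eqref{eq:master} contains the overlap of the ladder state with a copy whose legs are displaced, and this overlap decays. Both facts are proven in~\cite{SM}. The system thus remembers the reduced state of each leg and forgets the correlations between them.

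The relaxation rates of all observables that conserve $N_++N_-$ are found from one polynomial. Setting $f=ab$ and $g=\bar a\bar b$, we have~\cite{SM}
\begin{multline}
\det(1-zP)=1-gz-(1-g+2fg)z^3\\
+f(f+2g-1)z^4+f(1-f)z^6\\
-f^2gz^5(1-z^2)^2.
\label{eq:poly}
\end{multline}
For $f=0$ and $g=1/2$, the non-zero eigenvalues of $P^2$ are $1$ and $(-3\pm i\sqrt7)/8$, as found in Ref.~\cite{KBP}.

Eq.~\eqref{eq:result2} reveals an effect that is absent for the states of Refs.~\cite{KBP,KB1}. Take $c=00$, $w=1100$, and $w'=0110$, so that $u=v'=0210$ and $v=u'=0000$. This operator turns a right mover into a left mover. Its average vanishes in every ensemble that commutes with $N_+-N_-$, including any GGE built from a commuting family of charges containing $N_\pm$. However, it has $\Delta=0$, and the sums~\eqref{eq:marginals} are strictly positive when all $e_s,o_s>0$. By real analyticity, $\langle\cO\rangle_\infty\ne0$ for almost every product state. The symmetry generated by $N_++N_-$ is therefore restored, while the one generated by $N_+-N_-$ generically is not. A lack of symmetry restoration was found earlier in the XX chain~\cite{ares} and in hard-rod deformed models~\cite{borsi}.

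We now turn to the entropies $S_\alpha=\log\tr\rho_A^\alpha/(1-\alpha)$ of the interval $A=\{0,\dots,\ell-1\}$, with $\ell$ even. They are controlled by the entanglement between the two legs. Let $\Phi_m(\sigma,\sigma')$ be the matrix of the weights of all $m$-step walks from $\sigma$ to $\sigma'$, with rows indexed by $p$ and columns by $q$. We set $G_m=\Phi_m\Phi_m^\dag$ and
\be
H_m=-\sum_{\sigma,\sigma'}\frac{\pi(\sigma)}{\mu}\tr\big[G_m(\sigma,\sigma')\log G_m(\sigma,\sigma')\big].
\ee
The entropy per rung $h=\lim_mH_m/m$ exists, and it can be computed to any accuracy from the bound~\cite{SM}
\be
0\le H_m/m-h\le(\log9)/m.
\label{eq:hbound}
\ee

Our third main result concerns the limit $\Lambda=\min(t,\ell)\to\infty$, and holds uniformly in $t/\ell$. For every non-trivial product state we have $h>0$ and
\be
S_1=d_1\min(2v_{\rm eff}t,\ell)+o(\Lambda),
\label{eq:vN}
\ee
where $d_1=\mu h$ and $v_{\rm eff}=2/(1+2\vartheta)$. If also $a,b<1$, then for every real $\alpha>0$, $\alpha\ne1$,
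\be
S_\alpha=\frac{1}{1-\alpha}\sup_{m,n}\Big[\min\Big(\frac{4t}m,\frac\ell n\Big)\log Z_\alpha(m,n)\Big]+o(\Lambda).
\label{eq:renyi}
\ee
To define $Z_\alpha$, let $R^+_{m,n}(\sigma,\sigma')$ be the diagonal block of $G_m(\sigma,\sigma')$ in which $p_0,\dots,p_{m-1}$ contain $n$ zeros. Then $Z_\alpha(m,n)=\tr[R^+_{m,n}(00,00)^\alpha]$, and the supremum runs over $m,n\ge1$ with $Z_\alpha>0$. The proofs are given in~\cite{SM}. They use Eq.~\eqref{eq:master} to reduce $\rho_A$ to two single-leg segments, which grow until each has $2t$ steps or together they fill the interval.

Letting $t\to\infty$ first shows that $d_1$ is the entropy density of the stationary state~\eqref{eq:result2}. Moreover, $v_{\rm eff}$ is the dressed velocity at soliton density $\vartheta$~\cite{FGV}. Eq.~\eqref{eq:vN} is therefore the quasiparticle formula of Ref.~\cite{AC}, even though a generic product state also creates unpaired solitons. Note that $d_1$ is not determined by $\vartheta$. For $a=b=1/2$, all diagonal observables take their infinite-temperature values at all times. Yet $d_1\to0$ as the state approaches $\ket+^{\otimes\infty}$. This follows from~\eqref{eq:hbound} and the continuity of $H_m$, because in that limit each $G_m$ has rank at most one and $H_m\le\log9$.

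For $\alpha>1$ we have $Z_\alpha\le1$, so the bracket in~\eqref{eq:renyi} is the larger of two terms. Optimising them separately gives
\be
S_\alpha=\min(2s_\alpha t,\,d_\alpha\ell)+o(\Lambda),\qquad\alpha>1,
\label{eq:linear}
\ee
with
\be
s_\alpha=\inf_{m,n}\frac{2\log Z_\alpha}{(1-\alpha)m},\qquad
d_\alpha=\inf_{m,n}\frac{\log Z_\alpha}{(1-\alpha)n}.
\ee
The linear growth thus continues until saturation. For integer $\alpha$, the rate $s_\alpha$ is fixed by the spectral radius of a $9^\alpha\times9^\alpha$ matrix~\cite{SM}.

For $\alpha<1$ the behaviour can be different, as we see already at $b=0$. There the two legs coincide and $Z_\alpha(n+2j,n)=\binom nj\vartheta^{\alpha j}(1-\vartheta)^{\alpha(n-j)}$. By Stirling's formula, Eq.~\eqref{eq:renyi} becomes
\be
S_\alpha=\frac1{1-\alpha}\max_{0\le y\le1}\Big[\min\Big(\frac{4t}{1+2y},\ell\Big)\phi_\alpha(y)\Big]+o(\Lambda),
\label{eq:solvable}
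\ee
where
\be
\phi_\alpha(y)=y\log\frac{\vartheta^\alpha}{y}+(1-y)\log\frac{(1-\vartheta)^\alpha}{1-y}.
\ee
The concave function $\phi_\alpha$ peaks at $y_2=\vartheta^\alpha/[\vartheta^\alpha+(1-\vartheta)^\alpha]$. Let $z>0$ solve $(1-\vartheta)^\alpha z+\vartheta^\alpha z^3=1$. By Gibbs' inequality, $\phi_\alpha/(1+2y)$ peaks at $y_1=\vartheta^\alpha z^3$, with value $-\log z$. At $\vartheta=1/2$ this gives $4^\alpha\lambda^3=(\lambda+1)^2$ for $\lambda=z^{-2}$, which is the equation for the growth rate in Ref.~\cite{KBP}.

If $\alpha<1$, then $z<1$ and hence $y_1<y_2$. In the window $y_1<2t/\ell-1/2<y_2$, the maximum in~\eqref{eq:solvable} lies where the two arguments of the minimum are equal, so that
\be
S_\alpha=\frac{\ell}{1-\alpha}\,\phi_\alpha\Big(\frac{2t}\ell-\frac12\Big)+o(\ell).
\ee
Growth and saturation are then joined by a strictly concave arc, although the solitons have no dispersion.

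In summary, we have shown that solving the local dynamics of Rule 54 after a homogeneous quench requires no fine tuning of the initial MPS. For product states this led to the exact stationary state and to the entanglement dynamics at all ballistic times. Some questions remain. Our entanglement results do not cover $\mathcal D>1$, Eq.~\eqref{eq:renyi} is proven only for $a,b<1$, and we have no closed form for $h$ in general. It would also be useful to write~\eqref{eq:result2} as an ensemble of non-commuting, possibly semilocal~\cite{FMZ}, charges. Finally, one may ask whether other automata, such as Rule 201~\cite{YWW}, admit a similar ladder encoding.

\begin{thebibliography}{99}
\bibitem{essler} F. H. L. Essler and M. Fagotti, J. Stat. Mech. (2016) 064002.
\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010.
\bibitem{AC} V. Alba and P. Calabrese, Proc. Natl. Acad. Sci. USA \textbf{114}, 7947 (2017).
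\bibitem{PPV} L. Piroli, B. Pozsgay, and E. Vernier, Nucl. Phys. B \textbf{925}, 362 (2017).
\bibitem{SA} E. Sabadini and V. Alba, arXiv:2611.15409.
\bibitem{bobenko} A. Bobenko, M. Bordemann, C. Gunn, and U. Pinkall, Commun. Math. Phys. \textbf{158}, 127 (1993).
\bibitem{review} B. Bu\v ca, K. Klobas, and T. Prosen, J. Stat. Mech. (2021) 074001.
\bibitem{KBP} K. Klobas, B. Bertini, and L. Piroli, Phys. Rev. Lett. \textbf{126}, 160602 (2021), arXiv:2012.12256.
\bibitem{KB1} K. Klobas and B. Bertini, SciPost Phys. \textbf{11}, 106 (2021), arXiv:2104.04511.
\bibitem{KB2} K. Klobas and B. Bertini, SciPost Phys. \textbf{11}, 107 (2021), arXiv:2104.04513.
\bibitem{YWW} X.-Y. Yang, H.-R. Wang, and Z. Wang, arXiv:2606.19430.
\bibitem{PRX} B. Bertini, K. Klobas, V. Alba, G. Lagnese, and P. Calabrese, Phys. Rev. X \textbf{12}, 031016 (2022).
\bibitem{TCKB} R. Travaglino, P. Calabrese, K. Klobas, and B. Bertini, arXiv:2606.20445.
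\bibitem{HB} D. X. Horv\'ath and B. Bertini, arXiv:2609.09139.
\bibitem{FGV} A. J. Friedman, S. Gopalakrishnan, and R. Vasseur, Phys. Rev. Lett. \textbf{123}, 170603 (2019).
\bibitem{gopal} S. Gopalakrishnan, Phys. Rev. B \textbf{98}, 060302(R) (2018).
\bibitem{KMPV} K. Klobas, M. Medenjak, T. Prosen, and M. Vanicat, Commun. Math. Phys. \textbf{371}, 651 (2019).
\bibitem{MPY} M. Medenjak, G. Policastro, and T. Yoshimura, arXiv:2010.15813.
\bibitem{FNW} M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. \textbf{144}, 443 (1992).
\bibitem{SM} See the Supplemental Material below.
\bibitem{ares} F. Ares, S. Murciano, E. Vernier, and P. Calabrese, SciPost Phys. \textbf{15}, 089 (2023).
\bibitem{borsi} M. Borsi, L. Pristy\'ak, and B. Pozsgay, arXiv:2302.07219.
\bibitem{FMZ} M. Fagotti, V. Mari\'c, and L. Zadnik, arXiv:2205.02221.
\bibitem{mccarthy} C. A. McCarthy, Israel J. Math. \textbf{5}, 249 (1967).
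\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Sec.~3.1.
\end{thebibliography}

\onecolumngrid
\appendix
\newpage

\begin{center}
{\large\bf Supplemental Material for\\
Exact Quench Dynamics from Generic Initial States in the ``Rule 54'' Quantum Cellular Automaton}
\end{center}

This supplement contains the proofs deferred in the main text.
\begin{itemize}
\item[-] Section~\ref{sec:ladder} proves the evolution rule~\eqref{eq:shift}.
\item[-] Section~\ref{sec:spectrum} proves Eqs.~\eqref{eq:result2} and~\eqref{eq:poly}.
\item[-] Section~\ref{sec:blocks} decomposes the reduced density matrix into blocks.
\item[-] Section~\ref{sec:vN} proves Eqs.~\eqref{eq:hbound} and~\eqref{eq:vN}, and that $h>0$.
\item[-] Section~\ref{sec:renyi} proves Eq.~\eqref{eq:renyi}.
\end{itemize}

\section{Ladder representation of Rule 54}
\label{sec:ladder}

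On an auxiliary line, draw a right-pointing arrow at position $2k$ whenever $p_k=0$, and a left-pointing arrow at $2k+1$ whenever $q_k=0$. Consecutive parallel arrows are at distance $2$ or $6$, and the arrows determine the walk. Number them in order, so that the first arrow at or after $2k$ has number $X_k-1$. This is consistent because each step writes one spin per arrow. We identify site $x$ with the gap between arrows $x$ and $x+1$. The sites about to be updated (initially the even ones) are called \emph{active}, and the others \emph{passive}.

We claim that the pattern obeys two rules.
\begin{itemize}
\item[(i)] An empty site has length $1$. An occupied site has length $5$, $2$, or $3$ if it has $0$, $1$, or $2$ occupied neighbours, respectively.
\item[(ii)] The arrow between two sites points to the passive one, unless both are occupied, in which case it points to the active one.
\end{itemize}
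Indeed, Table~\ref{tab:code} gives the following possibilities for arrow $x$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
arrow and rung & $x$ & $s_{x-1}s_x$ & distance to next opposite arrow & next parallel arrow at distance 2 iff\\
\hline
$\to$ in 00 & odd & 00, 10 & 1 & \\
$\to$ in 02 & odd & 01 & 5 & $s_{x+1}=1$\\
$\leftarrow$ in 20 & odd & 11 & 3 & $s_{x+1}=0$\\
$\leftarrow$ in 10 & even & 10 & 1 & \\
$\leftarrow$ in 00 & even & 00 & 1 & \\
$\leftarrow$ in 00 & even & 01 & 5 & $s_{x+1}=1$\\
$\to$ in 01 & even & 11 & 3 & $s_{x+1}=0$
\end{tabular}
\end{center}
The first three columns give (ii). The length of site $x$ is the smaller of the two distances, which gives (i). For a given configuration, the two rules fix the numbered pattern up to a translation.

Now move every arrow by one unit in its direction. Opposite arrows are at odd distance, so they never coincide. By (i) and (ii), two arrows cross exactly when they bound an empty passive site, and in that case we exchange their numbers. There are thus three cases for a numbered arrow.
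\begin{itemize}
\item[(a)] Its passive site is empty. The arrow keeps its position and reverses its direction.
\item[(b)] Its passive site is occupied and its active site is empty. The arrow moves into the passive site.
\item[(c)] Both sites are occupied. The arrow moves into the active site.
\end{itemize}
Consider a site with $j$ occupied neighbours. If it is active and empty, its new length is $1+j$. If it is active and occupied, its new length is $5,1,1$ for $j=0,1,2$. If it is passive and empty, its length stays $1$. If it is passive and occupied, its new length is $3,2,5$ for $j=0,1,2$.

These are the lengths prescribed by (i) after the update~\eqref{eq:rule}, which flips an active spin exactly when $j\ge1$. In particular, an occupied passive site ends up with $2-j$ occupied neighbours. Furthermore, the arrow now points to the previously active site in cases (a) and (c). Case (b) is the only one in which both sites end up occupied. Hence (ii) also holds, with the roles of the sublattices exchanged.

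After two such moves we obtain the pattern of the configuration evolved by $\mathbb U$. All arrows have moved by two units, which gives $p_k'=p_{k-1}$ and $q_k'=q_{k+1}$. The label $X_k$ changes by the net number of arrows crossing the point $2k-1/2$ from right to left, namely $\delta_{q_k,0}-\delta_{p_{k-1},0}$. This proves~\eqref{eq:shift}.

Eq.~\eqref{eq:shift} implies $X'_{k+1}=X_k+\delta_{q_k,0}+\delta_{q_{k+1},0}$. Iterating, we find
\be
X_0(t)=X_{-t}(0)+\sum_{k=-t}^{t-1}\delta_{q_k(0),0}.
\ee
In the derivation of~\eqref{eq:master}, place the anchor $c$ at $k=0$ at time $t$. Then $X_0(t)=0$, the walk $(u\xi,\eta v)$ starts at $k=-t$, and $\eta=q_{-t}(0)\cdots q_{t-1}(0)$. Its first label is therefore minus the number of zeros in $\eta$.

\section{Spectrum of the matrices $\cT_\Delta$}
\label{sec:spectrum}

From here on the initial state is a non-trivial product state. We call a rung or a finite walk \emph{allowed} if it has positive probability in the Markov chain $P$ started from $\pi/\mu$. On each leg the symbols $0,1,2$ have probabilities $1/\mu,\vartheta/\mu,\vartheta/\mu$, which are all positive. All nine rungs are allowed if and only if $0<a,b<1$.

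\emph{The case $\Delta=0$.} The restriction of $P$ to the allowed rungs is primitive. If $a,b<1$, this is because $00$ has a loop and is reached from every rung by writing zeros. If $a=1$ or $b=1$, there are six allowed rungs, and Table~\ref{tab:code} shows that they are strongly connected. They contain the three-cycle $20\to12\to01\to20$. They also contain a four-cycle, namely $00\to20\to12\to01\to00$ for $a=1$ and $02\to01\to20\to10\to02$ for $b=1$.

By the Perron--Frobenius theorem, $P^k(\sigma,\sigma')\to\pi(\sigma')/\mu$ exponentially fast for allowed $\sigma$. The vector $l_\cO$ is supported on allowed rungs, and
\be
\sum_\sigma l_\cO(\sigma)=\omega_+(u,u'),\qquad \sum_\sigma\pi(\sigma)r_\cO(\sigma)=\omega_-(v,v').
\ee
This gives the first line of~\eqref{eq:result2}.

Since every cycle passes through an anchor, we have $\det(1-zP)=\det(1-K)$, where $K$ sums the walks between consecutive anchors with a factor $z$ per step. In the order $00,02,20$,
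\be
K=\begin{bmatrix}
\bar az+az^3&z&z\\
az^2+\bar az^3&z^3&z^2\\
\bar az^2+az^3&z^2&z^3
\end{bmatrix}
\begin{bmatrix}\bar b&0&0\\0&\bar ab&0\\0&0&ab\end{bmatrix}.
\ee
Expanding this determinant gives~\eqref{eq:poly}.

\emph{An overlap criterion.} We need the following variant of Wielandt's argument. Let $A_{ij}$ and $B_{ij}$ be non-zero weights on the edges of a finite strongly connected directed graph. Suppose that the matrices $(|A_{ij}|^2)$ and $(|B_{ij}|^2)$ have spectral radius one. Then every eigenvalue $\lambda$ of $(A_{ij}B_{ij}^*)$ has $|\lambda|\le1$, and equality requires
\be
\prod A_{ij}=\lambda^N\prod B_{ij}\quad\text{along every closed path with $N$ steps.}
\label{eq:criterion}
\ee
To prove this, rescale $A_{ij}\to A_{ij}\sqrt{r_j/r_i}$, where $r$ is the right Perron vector of $(|A_{ij}|^2)$, and treat $B$ in the same way. The spectrum and the products along closed paths are unchanged, while all rows of $A$ and $B$ become unit vectors. For an eigenvector $\psi$, choose $i$ maximising $|\psi_i|$. The Cauchy--Schwarz inequality gives
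\be
|\lambda\psi_i|\le\sum_j|A_{ij}||B_{ij}||\psi_j|\le|\psi_i|.
\ee
If $|\lambda|=1$, equality forces $|A_{ij}|=|B_{ij}|$, $|\psi_j|=|\psi_i|$, and $A_{ij}\psi_j=\lambda B_{ij}\psi_i$ on all edges leaving $i$. By connectivity the same holds on every edge, and~\eqref{eq:criterion} follows.

\emph{The case $\Delta>0$ with $0<a,b<1$.} We apply the criterion to the two factors in~\eqref{eq:T}. The graph of the variables $\zeta$ is strongly connected because~\eqref{eq:graph} is primitive. Displacing one leg permutes the closed walks of a given length. Hence the powers of both matrices of squared moduli have the same traces as those of $P$, and both spectral radii equal one.

Suppose that $\cT_\Delta$ has an eigenvalue with $|\lambda|=1$. The loop at $00$ gives $\lambda=1$. Thus the weight of every closed $N$-step walk is invariant under a cyclic displacement of one leg by $\Delta$. If $N\ge6$ is coprime to $\Delta$, it is invariant under all displacements. Consider now the following walks, completed by loops at $00$:
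\be
\begin{aligned}
&00\to02\to01\to00\to20\to10\to00, &\qquad \Phi&=(e_0o_0)^{N-4}\,e_1^2o_1^2,\\
&00\to02\to01\to20\to10\to00, & \Phi&=(e_0o_0)^{N-4}\,e_0e_1o_1^2,\\
&00\to20\to12\to01\to00, & \Phi&=(e_0o_0)^{N-4}\,e_1^2o_0o_1.
\end{aligned}
\label{eq:three}
\ee
Each has one soliton per leg, so they differ only by displacements. Equality of their weights forces $e_0=e_1$ and $o_0=o_1$, which is the excluded state $\ket+^{\otimes\infty}$. The spectral radius of $\cT_\Delta$ is therefore smaller than one.

\emph{The case $\Delta>0$ with a vanishing amplitude.} Now some rung is not allowed. We claim that there is an allowed finite walk $W$ whose displaced version, with rungs $p_{j-\Delta}q_j$, is not allowed. Otherwise, by iteration, $p_0q_{n\Delta}$ would be an allowed rung for every allowed walk with $n\Delta$ steps. For large $n$, primitivity lets us choose $p_0$ and $q_{n\Delta}$ freely, which is a contradiction.

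A term of~\eqref{eq:master} vanishes if $(u\xi,\eta v)$ contains $W$ between rungs $M'$ and $2t$. The Cauchy--Schwarz inequality then gives
\be
|\langle\cO\rangle_t|^2\le\mu\,\langle\cO\cO^\dag\rangle_t\,
\mathrm{Prob}\big[\text{the chain avoids $W$ for $2t-M'$ steps}\big].
\ee
Here $\cO\cO^\dag$ is a projector, and the probability decays exponentially because the chain is primitive. This completes the proof of~\eqref{eq:result2}.

\section{Block structure of the reduced density matrix}
\label{sec:blocks}

We use two operations, both called a \emph{splitting} into $N$ pieces. The first replaces a density matrix $\rho=\sum_{j=1}^N\rho_j$, with $\rho_j\ge0$, by $\hat\rho=\bigoplus_j\rho_j$. The second replaces $\rho$ by $\hat\rho=\bigoplus_jQ_j\rho Q_j$, for a complete set of $N$ orthogonal projectors. In both cases
\be
0\le S_\alpha(\hat\rho)-S_\alpha(\rho)\le\log N\qquad\text{for all }\alpha>0.
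\label{eq:split}
\ee
For the first operation and $\alpha>1$, this is the statement
\be
\sum_j\tr\rho_j^\alpha\le\tr\rho^\alpha\le N^{\alpha-1}\sum_j\tr\rho_j^\alpha,
\ee
which combines McCarthy's inequality~\cite{mccarthy} with convexity. Both inequalities are reversed for $\alpha<1$, and $\alpha=1$ follows by continuity. The second operation reduces to the first, because $\rho^{1/2}Q_j\rho^{1/2}$ has the same non-zero spectrum as $Q_j\rho Q_j$.

We first split $\rho_A(t)$ according to the anchors at the two ends of $A$. The matrix elements of the pieces are then given by~\eqref{eq:master}. Next we split according to $m=\min(M,2t)$. Since $\ell/2\le M\le3\ell/2$, we have $\Lambda/2\le m\le2\Lambda$.

The walk $(u\xi,\eta v)$ has $M+2t$ steps. We cut it into its first $m$ steps, a middle part with $|2t-M|$ steps, and its last $m$ steps. Let $\sigma^1,\sigma^2,\sigma^3,\sigma^4$ be the rungs that delimit the three parts. They determine the two anchors. Apart from these rungs, the symbols are distributed as follows.
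\begin{itemize}
\item[-] In the first part, the upper leg belongs to $u$ and the lower leg is summed over.
\item[-] In the last part, the lower leg belongs to $v$ and the upper leg is summed over.
\item[-] In the middle part, both legs are summed over if $M<2t$. If $M\ge2t$, they belong to $u$ and $v$.
\end{itemize}
Let $n_1$ count the zeros on the upper leg of the first part, and $n_2$ those on the lower leg of the last part, in both cases omitting the final symbol. We split according to $\sigma^1,\dots,\sigma^4,n_1,n_2$. Fixing a summed symbol is a splitting of the first kind, and fixing a function of $u,v$ is one of the second kind.

The weight $\Phi$ factorises over the three parts. Up to an isometry, each resulting block is therefore
\be
\pi(\sigma^1)\,\kappa\;R^+_{m,n_1}(\sigma^1,\sigma^2)\otimes R^-_{m,n_2}(\sigma^3,\sigma^4).
\label{eq:block}
\ee
Here $R^-$ is defined like $R^+$, using $\Phi_m^T\Phi_m^*$ and the zeros of $q$. As the walk $(u,v)$ must write $\ell$ spins, there are two types of block.
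\begin{itemize}
\item[(I)] $m<2t$ and $n_1+n_2=\ell$. The sum over the middle part gives $\kappa=P^{2t-m}(\sigma^2,\sigma^3)$.
\item[(II)] $m=2t$ and $n_1+n_2\le\ell$. The middle part is a pure state inside $A$, namely the superposition of all walks from $\sigma^2$ to $\sigma^3$ that write $\ell-n_1-n_2$ spins. Its squared norm $\kappa$ is the probability that the chain started at $\sigma^2$ visits $\sigma^3$ after writing exactly that many spins.
\end{itemize}
In both cases $\kappa\le1$, and non-zero blocks involve only allowed rungs. Each set of values of $m,n_1,n_2,\sigma^1,\dots,\sigma^4$ occurs at most once. The choice $\sigma^1=\dots=\sigma^4=00$ is always compatible with the anchors.

From now on $\hat\rho$ denotes the direct sum of the blocks~\eqref{eq:block}. The number of pieces is polynomial in $\Lambda$, so~\eqref{eq:split} gives
\be
S_\alpha(\rho_A)=S_\alpha(\hat\rho)+O(\log\Lambda).
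\label{eq:reduce}
\ee

\section{Von Neumann entropy}
\label{sec:vN}

\emph{Entropy per rung.} Consider the density matrix
\be
\Omega_m=\bigoplus_{\sigma,\sigma'}\frac{\pi(\sigma)}\mu G_m(\sigma,\sigma').
\ee
Fix $k$ and split $\Omega_m$ according to every $k$-th rung. This raises $S_\alpha$ by at most $(m/k)\log9$. Each block becomes a tensor product of matrices $G_k$, with at most one shorter factor at the end.

Let $\beta_k(\alpha)$ be the Perron eigenvalue of the primitive matrix with entries $\tr[G_k(\sigma,\sigma')^\alpha]$ on the allowed rungs. For $\alpha\ne1$, the R\'enyi entropy per rung of the split state tends to $h_{k,\alpha}=\log\beta_k(\alpha)/(1-\alpha)$. All limit points of $S_\alpha(\Omega_m)/m$ thus lie in $[h_{k,\alpha}-(\log9)/k,\,h_{k,\alpha}]$.

At $\alpha=1$ the matrix equals $P^k$, and first-order perturbation theory gives $h_{k,\alpha}\to H_k/k$ as $\alpha\to1$. It follows that the intervals $[(H_k-\log9)/k,\,H_k/k]$ have a common point $h$. It is unique because their lengths tend to zero. This proves~\eqref{eq:hbound}, together with
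\be
\lim_{\alpha\to1}\,\limsup_{m\to\infty}\,\big|S_\alpha(\Omega_m)/m-h\big|=0.
\label{eq:cont}
\ee

\emph{Typical eigenvalues.} Define $\Omega^\pm_m=\bigoplus_{\sigma,\sigma',n}[\pi(\sigma)/\mu]R^\pm_{m,n}(\sigma,\sigma')$. The matrices $\Phi_m\Phi_m^\dag$ and $\Phi_m^T\Phi_m^*$ have the same non-zero spectrum. By~\eqref{eq:split}, both $\Omega_m^\pm$ therefore obey~\eqref{eq:cont}. Fix a small $\epsilon>0$. For $\alpha>1$, their eigenvalues satisfy
\be
\sum_{\lambda>e^{-m(h-\epsilon)}}\lambda\le\exp\big\{(\alpha-1)[m(h-\epsilon)-S_\alpha(\Omega^\pm_m)]\big\}.
\ee
For $\alpha$ close enough to one, this is exponentially small in $m$. The same estimate with $\alpha<1$ controls the eigenvalues below $e^{-m(h+\epsilon)}$.

The blocks with $|n-m/\mu|>\epsilon m$ also have exponentially small total trace. Indeed, $n$ counts the visits to a set of stationary probability $1/\mu$, and empirical frequencies in a finite irreducible Markov chain concentrate exponentially~\cite{DZ}.

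By~\eqref{eq:block}, each non-zero eigenvalue of $\hat\rho$ has the form $\kappa'\lambda^+\lambda^-$. Here $\lambda^\pm$ is an eigenvalue of $\Omega_m^\pm$, and $\kappa'=\mu^2\kappa/\pi(\sigma^3)$ is bounded by a constant. For given $m$, each pair $(\lambda^+,\lambda^-)$, counted with multiplicity, occurs at most once. We call the eigenvalue \emph{typical} if
\be
|\log\lambda^\pm+hm|\le\epsilon m,\qquad|n_{1,2}-m/\mu|\le\epsilon m,\qquad\kappa'\ge e^{-\epsilon m}.
\ee
Summing the above estimates over $\Lambda/2\le m\le2\Lambda$ shows that the other eigenvalues have total weight exponentially small in $\Lambda$. The rank of $\hat\rho$ is $e^{O(\Lambda)}$, so their contribution to $S_1$ tends to zero.

For a typical eigenvalue of type (I) we have $m<2t$ and $m=\mu\ell/2+O(\epsilon\Lambda)$. For type (II) we have $m=2t\le\mu\ell/2+O(\epsilon\Lambda)$. In both cases $m=\min(2t,\mu\ell/2)+O(\epsilon\Lambda)$, and hence
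\be
-\log(\kappa'\lambda^+\lambda^-)=h\min(4t,\mu\ell)+O(\epsilon\Lambda).
\ee
Since $\epsilon$ is arbitrary, Eq.~\eqref{eq:reduce} gives~\eqref{eq:vN}.

\emph{Positivity.} By~\eqref{eq:cont} and the monotonicity of $S_\alpha$ in $\alpha$, it suffices to show that $\tr\Omega_m^2$ decays exponentially. For allowed $\sigma,\sigma'$ we have
\be
\tr[G_m(\sigma,\sigma')^2]=\sum_{p,q,\tilde p,\tilde q}\Phi(p,q)\Phi(\tilde p,\tilde q)\,\big[\Phi(\tilde p,q)\Phi(p,\tilde q)\big]^*.
\label{eq:purity}
\ee
Let first $0<a,b<1$. We apply~\eqref{eq:criterion} to the graph of pairs of rungs, where both matrices of squared moduli equal $P\otimes P$ up to relabelling. The loop at $00$ again excludes any unimodular eigenvalue other than $1$. An eigenvalue $1$ would imply $\Phi(p,q)\Phi(0,0)=\Phi(0,q)\Phi(p,0)$ on closed walks, where $0$ denotes a leg of zeros. Then $\Phi$ would be invariant under displacements of one leg, which~\eqref{eq:three} excludes. Thus~\eqref{eq:purity} decays exponentially.

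If instead some rung is not allowed, there are allowed rungs $pq$ and $\tilde p\tilde q$ such that $p\tilde q$ is not allowed. Only pairs of walks that never occupy these two rungs simultaneously contribute to~\eqref{eq:purity}. Such pairs have exponentially small probability in the primitive chain $P\otimes P$. The Cauchy--Schwarz inequality gives the decay, so $h>0$ in all cases.

\section{R\'enyi entropies}
\label{sec:renyi}

Here $a,b<1$, and $\alpha\ne1$ is fixed. We write $Z=Z_\alpha$ and denote the supremum in~\eqref{eq:renyi} by $F(t,\ell)$. By~\eqref{eq:reduce}, we have to show that $\log\tr\hat\rho^\alpha=F+o(\Lambda)$. We begin with four properties of $Z$.

First, $R^-$ defines the same function $Z$ as $R^+$. In the language of Section~\ref{sec:ladder}, an $m$-step walk from $00$ to $00$ is a pattern of arrows on $[0,2m+1]$ whose first and last gaps are empty odd sites. Its weight is the product of the one-site amplitudes of all gaps but the first. The reflection $y\mapsto2m+1-y$ maps these patterns onto themselves, exchanging and reversing the legs. It preserves the length and the parity of each site, and hence the weight.

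Second, concatenating two walks at $00$ shows that $Z$ is supermultiplicative,
\be
Z(m+m',n+n')\ge Z(m,n)\,Z(m',n').
\label{eq:super}
\ee
Indeed, the weight matrix on the left contains the tensor product of those on the right as a submatrix. Passing to a submatrix cannot increase any singular value.

Third, every allowed rung can be connected to and from $00$ by fixed allowed walks. The same submatrix argument then gives
\be
\tr[R^\pm_{m,n}(\sigma,\sigma')^\alpha]\le C\,Z(m+m_0,n+n_0),
\label{eq:attach}
\ee
where $C,m_0,n_0$ do not depend on $m,n$.

Fourth, $|\log Z(m,n)|=O(m)$ whenever $Z>0$. This is because the rank is at most $3^m$, and the largest eigenvalue lies between one and the squared modulus of any single weight in the block.

\emph{Upper bound.} By~\eqref{eq:super} and~\eqref{eq:attach}, a non-zero block~\eqref{eq:block} contributes at most $C'Z(m_*,n_*)$ to $\tr\hat\rho^\alpha$, with $m_*=2m+O(1)$ and $n_*=n_1+n_2+O(1)$. For both types of block, $2m\le4t$ and $n_1+n_2\le\ell$, with at least one equality. Hence
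\be
\min\Big(\frac{4t}{m_*},\frac{\ell}{n_*}\Big)=1+O(1/\Lambda).
\ee
Since $|\log Z(m_*,n_*)|=O(\Lambda)$, this implies $\log Z(m_*,n_*)\le F+O(1)$. Summing over the polynomially many blocks yields $\log\tr\hat\rho^\alpha\le F+O(\log\Lambda)$.

\emph{Lower bound.} Fix $m,n$ with $Z(m,n)>0$, and let $k=\lfloor\min(2t/m,\ell/(2n))\rfloor$. Let $j\ge0$ be the smallest integer for which $km+j=2t$ or $kn+j=\ell/2$. Since $n\le m$, we have $j<m$.

Consider the block with $km+j$ steps in each outer part, $n_1=n_2=kn+j$, and all four rungs equal to $00$. If it is of type (I), then $\kappa\ge\inf_iP^i(00,00)$. This infimum is positive because $P(00,00)>0$ and $P^i(00,00)\to\bar b/\mu$. If it is of type (II), then $\kappa$ equals $1$ or $\bar b$. Using~\eqref{eq:super} and $Z(1,1)=(\bar a\bar b)^\alpha>0$, this block alone gives
\be
\log\tr\hat\rho^\alpha\ge2k\log Z(m,n)-O(1)=\min\Big(\frac{4t}m,\frac\ell n\Big)\log Z(m,n)-O(1).
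\ee
The constants depend on $m,n$ but not on $t,\ell$.

It remains to check uniformity. We have $n\le m\le3n$ and $|\log Z|=O(m)$. After division by $\Lambda$, the expressions under the supremum are therefore uniformly bounded and uniformly Lipschitz functions of $t/\ell$. They are constant for $t/\ell\le1/4$ and for $t/\ell\ge1$. Finitely many pairs $(m,n)$ thus approximate $F/\Lambda$ to any given accuracy for all $t/\ell$. This completes the proof of~\eqref{eq:renyi}.

\emph{Integer index.} Let $\alpha\ge2$ be an integer, and set $V=0$ on steps that involve a rung that is not allowed. Define the $9^\alpha\times9^\alpha$ matrix
\be
\mathcal M_\alpha\big(\{p_i,q_i\},\{p_i',q_i'\}\big)=\prod_{i=1}^\alpha V(p_iq_i,\,p_i'q_i')\,V(p_{i+1}q_i,\,p_{i+1}'q_i')^*,
\ee
where $i$ is a cyclic replica index. By~\eqref{eq:super} and Fekete's lemma, $m^{-1}\log\max_nZ(m,n)$ converges to $\gamma=\sup_{m,n}m^{-1}\log Z(m,n)$.

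One entry of $\mathcal M_\alpha^m$ is $\tr[G_m(00,00)^\alpha]$, which equals $e^{\gamma m+o(m)}$ by~\eqref{eq:split}. Every entry is the trace of a product of $2\alpha$ matrices $\Phi_m$ or $\Phi_m^\dag$. By H\"older's inequality, together with~\eqref{eq:split} and~\eqref{eq:attach}, its modulus is at most $e^{\gamma m+o(m)}$. The spectral radius of $\mathcal M_\alpha$ is therefore $e^\gamma$, and the growth rate in~\eqref{eq:linear} is $s_\alpha=2\gamma/(1-\alpha)$.

\end{document}
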